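\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\pia}{\pi_{\mathrm{lalg}}}
\newcommand{\pio}{\pi_1^\flat}
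\newcommand{\pim}{\pi_{\min}^\flat(\mathbf{D})}
\newcommand{\piu}{\pi^{\mathrm{univ}}}
\newcommand{\tD}{t_D^\flat}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ol}{\overline}

\begin{document}

\title{\textbf{\textsc{Projectors and $p$-adic Hodge parameters of potentially
crystalline representations}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
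\maketitle

\begin{abstract}
Let $L$ be a finite extension of $\Qp$, and let $\rho_L$ be a non-critical generic
potentially crystalline representation of $\Gal_L$ of dimension $n$ with regular
weights. Yiqin He attached to $\rho_L$ a locally analytic representation of
$\GL_n(L)$ and proved that it embeds into the corresponding eigenspace of the patched
Banach representation. We give a short construction of this representation and a
short proof of the embedding, in the same generality. The representation is cut out
of an amalgam of representations of length at most three by the linear relations
among certain projectors of $D_\dR(\rho_L)$. These relations also give an elementary
proof of Ding's theorem on the recovery of crystabelline Hodge parameters. Outside
the crystabelline case they show that He's recovery statement is false as written,
and we prove a corrected one.
\end{abstract}

\tableofcontents

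\section{Introduction}

The purpose of this paper is to simplify the proofs of the main results of
\cite{He}. We take $L=\Qp$ in the introduction; the text treats any $L$. Let
$\rho_L:\Gal_L\to\GL_n(E)$ be potentially crystalline with Hodge--Tate weights
$h_1>\dots>h_n$. Its weights and its Weil--Deligne representation define a locally
algebraic representation $\pia$ of $G=\GL_n(L)$, which does not depend on the Hodge
filtration. One looks for the filtration in larger, locally analytic,
representations that occur in spaces of $p$-adic automorphic forms.

For non-critical generic crystabelline $\rho_L$, Ding \cite{Di} found such a
representation. He defined, by induction on $n$, a map from an extension group of
$G$-representations to a space of Galois deformations, and he showed that its kernel
remembers the filtration. Breuil and Ding \cite{BD2} rebuilt this map from exterior
powers and allowed critical refinements. He \cite{He} carried their construction to
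the non-critical potentially crystalline case, and proved local--global compatibility
with the Bernstein eigenvarieties of \cite{BD1}.

Write the Weil--Deligne representation of $\rho_L$ as a sum of absolutely irreducible
representations of dimensions $r_1,\dots,r_s$, and assume that it is generic
(\S\ref{ss:pcr}). Put $\bD=D_\rig(\rho_L)$ and $[s]=\{1,\dots,s\}$. The space
$D=D_\dR(\rho_L)$ decomposes accordingly as $\bigoplus_aD_a$. For $I\subseteq[s]$ put
$D_I=\bigoplus_{a\in I}D_a$ and $r_I=\dim D_I$, and let $F^i$ be the step of the Hodge
filtration of codimension $i$. We assume that $\rho_L$ is non-critical, which means
that $D=D_I\oplus F^{r_I}$ for every $I$. So we can define
\[
p_I=\text{the projector of $D$ onto $F^{r_I}$ with kernel $D_I$.}
\]
Let $\Hom^\flat_\Fil(D,D)$ be spanned by the endomorphisms that preserve $F^\bullet$
and, for some ordering of the $D_a$, are block triangular with scalar diagonal blocks.
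Let $\bZ$ be the centre of $\bL=\prod_a\GL(D_a)$. The \emph{$p$-adic Hodge parameter}
of $\rho_L$ is the $\bZ$-orbit of $F^\bullet$.

On the automorphic side, each $\emptyset\ne I\subsetneq[s]$ gives a non-split
extension $V_I$ of an irreducible Orlik--Strauch representation by $\pia$. Their
amalgam over $\pia$ is the representation $\pio$ of \cite{He}. Deforming a parabolic
induction by a valuation or by a logarithm gives classes $\xi_a$ ($a\in[s]$) and
$\xi_I$ ($I\subsetneq[s]$) in $\Ext^1_G(\pia,\pio)$. The following three theorems
correspond to \cite[Theorems 1.1--1.3]{He}.

\begin{thm}[Theorem \ref{thm:t}]\label{A}
The classes $\xi_a$ and $\xi_I$ form a basis. Sending the $\xi_a$ to the standard
basis of $\Hom_\sm(L^\times,E)^s$ and $\xi_I$ to $p_I$ defines a surjection, depending
only on the choice of $\log_p(p)$,
\[
\tD:\Ext^1_G(\pia,\pio)\twoheadrightarrow
\Hom_\sm(L^\times,E)^s\oplus\Hom^\flat_\Fil(D,D).
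\]
Its kernel has dimension $2^s-1-\dim\Hom^\flat_\Fil(D,D)$.
\end{thm}

\begin{thm}[Theorem \ref{thm:hodge} and Proposition \ref{pro:limits}]\label{B}
Let $k$ be the number of $a$ with $r_a=1$. Then $\ker\tD$ determines the $\bL$-orbit
of $(F^1,\dots,F^k)$ and that of $(F^{n-k},\dots,F^{n-1})$. If $k=n$, it thus
determines the Hodge parameter. If $k<n$, it determines the $\bZ$-orbit of no step
$F^i$ with $0<i<n$.
\end{thm}

Let $\pim$ be the tautological extension of $\pia\otimes\ker\tD$ by $\pio$.

\begin{thm}[Theorem \ref{thm:lg}: local--global compatibility]\label{C}
Let $\Pi_\infty$ be the patched Banach representation over the patched ring
$R_\infty$. Suppose that $\rho_L$ comes from a maximal ideal $\fm$ of $R_\infty[1/p]$,
in the sense of Hypothesis \ref{hyp}. Then $\pia$ embeds into $\Pi_\infty[\fm]$, and
every such embedding extends to an embedding $\pim\hookrightarrow\Pi_\infty[\fm]$.
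\end{thm}

\begin{rmk}\label{rmk:false}
Theorems \ref{A} and \ref{C} give the corresponding results of \cite{He} in full.
Theorem \ref{B} does not give \cite[Theorem 1.2]{He} when $k<n$, because that
statement is false. For example, let $(r_1,r_2)=(2,2)$. In the notation of \cite{He}
we have $\Delta'=\{2\}$ and $\mathbf d_2=0$, so the statement is that $\ker\tD$
determines $F^2$. But $1,p_{\{1\}},p_{\{2\}}$ are linearly independent: reduce a
relation modulo $F^2$, then restrict it to $D_1$. So $\ker\tD=0$, whereas $F^2$ is the
graph of an arbitrary isomorphism $D_1\to D_2$, which $\bZ$ only rescales. The error
is in \cite[Lemma 4.9]{He}, which here would map a space of dimension $2$ onto one of
dimension $5$. The statement also fails if it is read up to $\bL$
(Proposition \ref{pro:limits}).
\end{rmk}

\begin{rmk}
The proof of Theorem \ref{C} uses one tangent vector $v_b$ of an eigenvariety for each
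basis vector $\xi_b$. It gives a map from the extension $\xi_b$ to
$\Pi_\infty[\fm^2]$, on whose image $\fm$ acts through $v_b$. We choose the $v_b$ so
that they satisfy the same linear relations as the $\tD(\xi_b)$, and we add the maps.

The plan of deforming along eigenvarieties, applying Emerton's adjunction and taking
$\fm$-torsion is Ding's \cite{Di}. The target $\Hom_\Fil(D,D)$, its link with Galois
deformations, and the treatment of one subset $I$ at a time come from \cite{BD2}. A
formula equivalent to $\tD(\xi_I)=p_I$ is derived in \cite{BD2} and in
\cite[Proposition 4.16]{He}; here it is the definition. As a result we need no exterior
powers, no duality between extension groups and no induction on $n$. Since our
representations are glued only along $\pia$, we also need no comparison of refinements
along their other constituents, no action of an Artinian ring built in advance, and no
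multiplicity one theorem. The infinite fern plays no role.

Besides classical facts, we use Orlik--Strauch theory, Emerton's adjunction and the
basic geometry of Bernstein eigenvarieties, as \cite{He} does. They are stated in
\S\ref{ss:ps} and \S\ref{ss:eigen}. No proof below uses a result of \cite{He},
\cite{Di} or \cite{BD2}.
\end{rmk}

\section{Preliminaries}

\subsection{General notation}

Let $L/\Qp$ have degree $d$, let $E/\Qp$ be finite and sufficiently large, and let
$\Sigma$ be the set of embeddings $L\to E$. Write $E[\epsilon]$ for the dual numbers
and $\cR$ for the Robba ring of $L$ with coefficients in $E$. Fix $\log_p(p)\in E$.
For $\sigma\in\Sigma$ let $\log_\sigma:L^\times\to E$ be the homomorphism that is
$\sigma\circ\log$ on units and sends $p$ to $\log_p(p)$. Then $\val$ and the
$\log_\sigma$ form a basis of the space $\Hom(L^\times,E)$ of continuous homomorphisms,
and $\val$ spans $\Hom_\sm(L^\times,E)$. Let $\wt_\sigma$ denote the coefficient of
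$\log_\sigma$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$.

Put $G=\GL_n(L)$. Locally analytic means locally $\Qp$-analytic, and $\Ext^1_G$ is
taken among admissible locally analytic representations unless we say otherwise. Lie
algebras are tensored over $\Qp$ with $E$. Thus $\fg=\prod_\sigma\mathfrak{gl}_n$, with
simple roots $\alpha_{i,\sigma}$ for the upper triangular Borel. A simple root $\gamma$
gives a reflection $s_\gamma$ and an $\mathfrak{sl}_2$-triple
$(\mathsf e_\gamma,\mathsf h_\gamma,\mathsf f_\gamma)$. We write $L(\mu)$ for the simple
module of highest weight $\mu$, and $w\cdot\mu$ for the dot action.

\subsection{Potentially crystalline representations and their projectors}\label{ss:pcr}

Fix a potentially crystalline $\rho_L:\Gal_L\to\GL_n(E)$ with weights
$h_{1,\sigma}>\dots>h_{n,\sigma}$ and Weil--Deligne representation
$\br=\bigoplus_{a\in[s]}\br_a$, with $\br_a$ absolutely irreducible of dimension $r_a$.
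We assume that $\rho_L$ is \emph{generic}: for $a\neq a'$, the representation $\br_a$
is isomorphic neither to $\br_{a'}$ nor to $\br_{a'}\otimes|\cdot|$.

By Berger's equivalence \cite{Be}, $\bD[1/t]=\bigoplus_a\cD_a$, where $\cD_a$ is the
$p$-adic differential equation of $\br_a$ with $t$ inverted. So the $\sigma$-component
of $D=D_\dR(\rho_L)$ decomposes as $D_\sigma=\bigoplus_aD_{a,\sigma}$. A subscript
$I\subseteq[s]$ denotes the sum over $a\in I$. Put
$F^i_\sigma=\Fil^{-h_{i+1,\sigma}}D_\sigma$ and $F^n_\sigma=0$, so that $F^i_\sigma$ has
codimension $i$. We assume that all refinements are \emph{non-critical}. This says that
each $D_{I,\sigma}$ carries the weights $h_{1,\sigma},\dots,h_{r_I,\sigma}$, that is,
\begin{equation}\label{nc}
D_\sigma=D_{I,\sigma}\oplus F_\sigma^{r_I}\qquad(I\subseteq[s],\ \sigma\in\Sigma).
\end{equation}
Let $p_{I,\sigma}$ be the projector onto the second summand. Note that
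$p_{\emptyset,\sigma}=1$ and $p_{[s],\sigma}=0$. An \emph{ordering} is an enumeration
$u=(a_1,\dots,a_s)$ of $[s]$; its initial segments are $I_j=\{a_1,\dots,a_j\}$.

\begin{lem}\label{lem:proj}
Fix $\sigma$, an ordering $u$ and $c_1,\dots,c_s\in E$. Then
$\sum_jc_j(p_{I_{j-1},\sigma}-p_{I_j,\sigma})$ is the unique endomorphism of $D_\sigma$
that preserves $F^\bullet_\sigma$ and all the $D_{I_j,\sigma}$, and acts by $c_j$ on
$D_{I_j,\sigma}/D_{I_{j-1},\sigma}$.
\end{lem}

\begin{proof}
We drop $\sigma$. The projector $p_I$ has image $F^{r_I}$ and is the identity there, so
it preserves $F^\bullet$. It is zero on $D_I$ and the identity modulo $D_I$. Hence the
sum has the stated properties. The difference of two such endomorphisms preserves
$D_{I_j}\cap F^{r_{I_{j-1}}}$. By \eqref{nc} this space maps isomorphically onto
$D_{I_j}/D_{I_{j-1}}$, so the difference kills it. These spaces span $D$.
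\end{proof}

As in \cite[Proposition 1.5]{He}, let $\Hom^\flat_\Fil(D_\sigma,D_\sigma)$ be the span,
over all $u$ and $c_j$, of the endomorphisms with these properties, and let
$\Hom^\flat_\Fil(D,D)$ be the direct sum over $\sigma$. By the lemma,
\begin{equation}\label{span}
\Hom^\flat_\Fil(D_\sigma,D_\sigma)=\sum_{I\subsetneq[s]}E\,p_{I,\sigma}.
\end{equation}

Put $\cX=\Hom(L^\times,E)^s$ and $\cX_\sm=\Hom_\sm(L^\times,E)^s$, and write
$\psi=(\psi^a)_a$ for an element of $\cX$. Our constructions are indexed by
\[
\cB=[s]\sqcup\{(I,\sigma):I\subsetneq[s],\ \sigma\in\Sigma\}.
\]
To $b\in\cB$ we attach $\psi_b\in\cX$ and an ordering $u_b$.
\begin{itemize}
\item If $b=a\in[s]$, then $\psi_b$ is $\val$ in position $a$ and $0$ elsewhere, and
$u_b=(1,\dots,s)$.
\item If $b=(I,\sigma)$, then $\psi_b$ is $0$ in the positions of $I$ and $\log_\sigma$
elsewhere, and $u_b$ lists $I$ and then its complement, each in increasing order.
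\end{itemize}

\section{Deformations of potentially crystalline representations}

Let $T=Z^1(\Gal_L,\ad\rho_L)$ be the space of lifts $\rho_v=(1+\epsilon v)\rho_L$ to
$E[\epsilon]$. We call $v$ \emph{$u$-paraboline with parameter $\psi\in\cX$} if the
filtration $(\cD_{I_j})_j$ of $\bD[1/t]$ lifts to $D_\rig(\rho_v)[1/t]$ with graded
pieces $\cD_a\otimes(1+\epsilon\psi^a)$.

\begin{lem}\label{lem:gal}
There are linear maps $\kappa:T\to\cX$ and
$\nu=(\nu_\sigma):T\to\bigoplus_\sigma\End(D_\sigma)$ with the following properties.
\begin{enumerate}
\item[(1)] $\dim\ker\nu=n^2+d\binom n2$.
\item[(2)] If $v$ is $u$-paraboline with parameter $\psi$, for any ordering $u$, then
\[
\kappa(v)=\psi,\qquad
\nu_\sigma(v)=\sum_j\wt_\sigma(\psi^{a_j})\,(p_{I_{j-1},\sigma}-p_{I_j,\sigma}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The self-extension $D_\rig(\rho_v)[1/t]$ of $\bigoplus_a\cD_a$ is given by a matrix of
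classes $v_{aa'}\in H^1(\Hom(\cD_{a'},\cD_a))$. Since $t^{-m}\cR/t^{1-m}\cR$ has no
cohomology for $m\geq1$, we have $H^1(\cR[1/t])=H^1(\cR)=\Hom(L^\times,E)$. Put
$\kappa(v)=(r_a^{-1}\operatorname{tr}v_{aa})_a$.

For a de Rham representation $V$, cup product with $\log\chi$ identifies $D_\dR(V)$
with $H^1(\Gal_L,B_\dR\otimes V)$, and $\Fil^0D_\dR(V)$ with
$H^1(\Gal_L,B^+_\dR\otimes V)$ \cite[Ch.~II, \S1.2]{Ka}. Take $V=\ad\rho_L$ and let
$\nu(v)$ be the image of $v$. It lies in $\Fil^0$, so $\nu_\sigma(v)$ preserves
$F^\bullet_\sigma$.

(1) The kernel of $\nu$ is the preimage in $T$ of $H^1_g(\ad\rho_L)$. Genericity gives
$\Hom(\br,\br\otimes|\cdot|)=0$. Hence $H^1_g=H^1_f$, and this space has dimension
$\dim H^0(\ad\rho_L)+d\binom n2$ \cite[Corollary 3.8.4]{BK}. The coboundaries have
dimension $n^2-\dim H^0(\ad\rho_L)$.

(2) The matrix $(v_{aa'})$ is triangular for $u$, with $v_{aa}=\psi^a\cdot\mathrm{id}$.
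So $\kappa(v)=\psi$. Now apply the exact tensor functor $W_\dR$ from
$(\varphi,\Gamma)$-modules over $\cR[1/t]$ to $B_\dR$-representations
\cite[\S3.3]{BHS3}. It sends $D_\rig(\rho_v)[1/t]$ to $B_\dR\otimes\rho_v$, and by Sen
theory it sends the class $\psi^a$ to $(\wt_\sigma\psi^a)_\sigma\log\chi$. Thus
$\nu_\sigma(v)$ is block triangular for $u$, with scalar diagonal blocks
$\wt_\sigma(\psi^a)$. Lemma \ref{lem:proj} gives the formula.
\end{proof}

\section{Locally analytic representations}

\subsection{Preliminaries on parabolic inductions}\label{ss:ps}

Put $\lambda=(h_{i,\sigma}+i-1)_{i,\sigma}$, and let $\pia=\pi_\sm\otimes L(\lambda)$ be
the locally algebraic representation attached to $\rho_L$. Fix an ordering $u$. Let
$P=MN$ be the standard parabolic subgroup with blocks of sizes $r_{a_1},\dots,r_{a_s}$,
and let $\ol P=M\ol N$ be its opposite. Let $\pi_u$ be the cuspidal representation of
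$M$ attached to $(\br_{a_1},\dots,\br_{a_s})$, normalized so that
$\pi_\sm=(\Ind_{\ol P}^G\pi_u)^\infty$. By genericity and \cite{BZ}, the induction of
$\pi_u$ to any larger standard Levi subgroup is irreducible, and $(\pi_\sm)_{\ol N}$ is
a direct sum of pairwise distinct irreducible cuspidal representations, one of which is
$\pi_u$.

Let $L_M(\mu)$ be the algebraic representation of $M$ of highest weight $\mu$. View
$\psi\in\cX$ as the homomorphism $(m_a)\mapsto\sum_a\psi^a(\det m_a)$ on $M$, and put
\[
\Lambda=L_M(\lambda),\qquad\Lambda_\psi=\Lambda\otimes_E(1+\epsilon\psi).
\]
For $U$ equal to some $L_M(\mu)$ or $\Lambda_\psi$, we use the following objects.
\begin{itemize}
\item $\PS(U)=(\Ind_{\ol P}^GU\otimes\pi_u)^\an$.
\item $\cS(U)=C_c^\infty(N,U\otimes\pi_u)$, a $P$-subrepresentation of $\PS(U)$ by
extension by zero from the open cell $\ol PN$.
\item $\cI(U)$, the closed $G$-subrepresentation generated by $\cS(U)$. We have
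$\cI(\Lambda)=\pia$, since $\pia\subseteq\PS(\Lambda)$ is irreducible and contains
$\cS(\Lambda)$.
\item $\cP(U)$, the $(\fg,P)$-module of $U$-valued polynomial functions on
$N\subseteq\ol P\backslash G$, graded by the conjugation action of the centre of $M$.
Its $\fn$-invariants are the constants. For $U=L_M(\mu)$ it is the dual parabolic Verma
module, with socle $L(\mu)$.
\end{itemize}
For a $(\fg,M)$-submodule $Y\subseteq\cP(U)$, let $\cF(Y)$ be the set of
$\phi\in\PS(U)$ such that, for all $g\in G$, every homogeneous part of the Taylor series
of $(g\phi)|_N$ at $1$ lies in $Y\otimes\pi_u$. It is a closed $G$-subrepresentation.

If $U$ is algebraic, $\cF(Y)$ is by definition the Orlik--Strauch representation
$\cF_{\ol P}^G(Y^\vee,\pi_u)$, where $Y^\vee$ is the graded dual. We use the following
facts from \cite{OS} and \cite[\S2]{Br}. The functor $\cF$ is exact. Each $\cF(L(\mu))$
is irreducible. Its isomorphism class determines $\mu$ and the induction of $\pi_u$ to
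the largest standard Levi subgroup for which $\mu$ is dominant. The socle of
$\PS(\Lambda)$ is $\cF(L(\lambda))=\pia$.

Let $b=(I,\sigma)$ with $I\neq\emptyset$, take $u=u_b$, and put
$\beta=\alpha_{r_I,\sigma}$. The weight $s_\beta\cdot\lambda$ has multiplicity one in
$\cP(\Lambda)$. By the dual BGG resolution, its weight space generates an extension
$Y_\beta$ of $L(s_\beta\cdot\lambda)$ by $L(\lambda)$. Put
\[
V_b=\cF(Y_\beta),\qquad C_b=V_b/\pia=\cF(L(s_\beta\cdot\lambda)).
\]
By the facts above, $V_b$ is non-split, and the $C_b$ are irreducible and distinct from
each other and from $\pia$. For the other $b\in\cB$ put $V_b=\pia$. Let $\pio$ be the
amalgam of all the $V_b$ over $\pia$. Then $\pio/\pia=\bigoplus C_b$, and $\pio$ has
socle $\pia$.

\subsection{A basis of the extension group}

For $b\in\cB$ put $W_b=\cI(\Lambda_{\psi_b})$, formed with the ordering $u_b$. We write
$x\mapsto\bar x$ for the reduction $\PS(\Lambda_\psi)\to\PS(\Lambda)$ modulo $\epsilon$,
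and we identify its kernel with $\PS(\Lambda)$ by $\epsilon x\mapsto\bar x$.

\begin{pro}\label{pro:W}
Reduction modulo $\epsilon$ gives an exact sequence $0\to V_b\to W_b\to\pia\to0$. If
$V_b\ne\pia$, then $W_b/\pia$ is a non-split extension of $\pia$ by $C_b$.
\end{pro}

\begin{proof}
Write $\psi=\psi_b$. Since $\cI(\Lambda)=\pia$, the representation $W_b$ contains
$\epsilon\pia$ and its reduction is $\pia$. If $b\in[s]$, resp.\ $b=(\emptyset,\sigma)$,
then $\cS(\Lambda_\psi)$ lies in the self-extension
\[
\big(\Ind_{\ol P}^G\pi_u\otimes(1+\epsilon\psi)\big)^\infty\otimes L(\lambda),
\qquad\text{resp.}\qquad\pia\otimes(1+\epsilon\log_\sigma\circ\det)
\]
of $\pia$, which therefore equals $W_b$.

Now let $b=(I,\sigma)$ with $I\ne\emptyset$. Then $d\psi(\mathsf h_\beta)=-1$, and
$d\psi(\mathsf h_\gamma)=0$ for the other simple roots $\gamma$. Let
$Y\subseteq\cP(\Lambda_\psi)$ be generated by the constants. We claim that
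$W_b\subseteq\cF(Y)$. Let $\phi\in\cS(\Lambda_\psi)$. The germ of $g\phi$ at $1$ is zero
if $g\notin\ol PN$, and is otherwise a $\ol P$-translate of a constant germ. The series
with homogeneous parts in $Y\otimes\pi_u$ are stable under $\ol P$, because $\ol N$ acts
on series by exponentiating $\ol\fn$. This proves the claim.

Let $x\in\Lambda_\psi$ be a highest weight vector of $\Lambda$ tensored with $1$, and put
$m_\gamma=\lambda(\mathsf h_\gamma)$. We have $\epsilon Y=\epsilon L(\lambda)$, and
$Y/\epsilon Y$ is a highest weight module generated by $x$, with quotient $L(\lambda)$.
By the usual presentation of $L(\lambda)$, the module $Y\cap\epsilon\cP(\Lambda)$ is thus
generated by $\epsilon L(\lambda)$ and the vectors
$y_\gamma=\mathsf f_\gamma^{m_\gamma+1}x$, of weights $s_\gamma\cdot\lambda$. As in the
first step of Jantzen's filtration, we compute
\[
\mathsf e_{\gamma'}y_\gamma=0\quad(\gamma'\ne\gamma),\qquad
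\mathsf e_\gamma y_\gamma=(m_\gamma+1)\,d\psi(\mathsf h_\gamma)\,
\epsilon\,\mathsf f_\gamma^{m_\gamma}x.
\]
For $\gamma\ne\beta$, the vector $y_\gamma\in\epsilon\cP(\Lambda)$ is therefore singular
of weight different from $\lambda$, hence zero. So
$Y\cap\epsilon\cP(\Lambda)\subseteq\epsilon Y_\beta$, and by the claim the kernel of
$W_b\to\pia$ lies between $\pia$ and $V_b$.

If this kernel were $\pia$, or if $W_b/\pia$ were split, then $W_b$ would contain a
self-extension $W'$ of $\pia$ that contains $\epsilon\pia$ and has reduction $\pia$. The
action of $\fg$ on $W'$ is locally finite, so $\mathsf h_\beta$ acts semisimply on it.
But evaluation at $1$ is an $M$-equivariant surjection $W'\to\Lambda_\psi\otimes\pi_u$,
and $\mathsf h_\beta$ is not semisimple on the target since
$d\psi(\mathsf h_\beta)\neq0$. This contradiction proves both assertions.
\end{proof}

Let $\xi_b\in\Ext^1_G(\pia,\pio)$ be the push-out of $W_b$ along $V_b\subseteq\pio$.

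\begin{pro}\label{pro:basis}
The classes $\xi_b$, $b\in\cB$, form a basis of $\Ext^1_G(\pia,\pio)$.
\end{pro}

\begin{proof}
There is an exact sequence
\[
0\to\Ext^1_G(\pia,\pia)\to\Ext^1_G(\pia,\pio)\to\bigoplus\Ext^1_G(\pia,C_b).
\]
By Proposition \ref{pro:W}, it is enough to prove the following two statements.

\emph{The $W_a$ and the $W_{(\emptyset,\sigma)}$ form a basis of $\Ext^1_G(\pia,\pia)$.}
On a self-extension, the centre $\mathfrak z$ of $\fg$ acts by $\lambda+\epsilon\eta$ for
some $\eta\in\mathfrak z^*$. The $W_{(\emptyset,\sigma)}$ give a basis of
$\mathfrak z^*$. If $\eta=0$, the extension is $\fg$-semisimple by Weyl's theorem, so it
is $L(\lambda)$ tensored with a smooth self-extension of $\pi_\sm$. In the smooth
category, Frobenius reciprocity gives
\[
\Ext^1_G(\pi_\sm,\pi_\sm)=\Ext^1_M((\pi_\sm)_{\ol N},\pi_u)=\Ext^1_M(\pi_u,\pi_u),
\]
with parabolic induction as the inverse map. As $\pi_u$ is cuspidal, the unramified
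twists $\pi_u\otimes(1+\epsilon\psi_a)$ form a basis of the last group.

\emph{We have $\dim\Ext^1_G(\pia,C_b)\le1$.} The argument is the low degree part of
Schraen's spectral sequence \cite{Sc}. Put $U=L_M(s_\beta\cdot\lambda)$ and
$\tau=U\otimes\pi_u$. Then $C_b\subseteq\PS(U)$, and $\pia$ is not a constituent of
$\PS(U)$. Put $H_q(-)=H_q(\ol\fn,-)_{\ol N}$. By Kostant's theorem,
\[
H_0(\pia)=\Lambda\otimes(\pi_\sm)_{\ol N},\qquad
H_1(\pia)=\bigoplus_\gamma L_M(s_\gamma\cdot\lambda)\otimes(\pi_\sm)_{\ol N},
\]
where $\gamma$ runs over the simple roots outside $M$. In particular
$\Hom_M(H_1(\pia),\tau)$ is a line.

Let $Q$ be an extension of $\pia$ by $C_b$. Push it out along the evaluation map
$C_b\to\tau$ to get a $\ol P$-representation $Q'$. Like $\tau$ and $\pia$, it has the
finest locally convex topology. The group $\ol N$ acts smoothly on $\ol\fn$-homology,
and smooth coinvariants are exact. So we obtain an exact sequence of $M$-representations
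\[
H_1(\pia)\xrightarrow{\ \partial_Q\ }\tau\to H_0(Q')\to H_0(\pia)\to0,
\]
with $\partial_Q$ linear in $Q$. Suppose that $\partial_Q=0$. The centre of the Lie
algebra of $M$ acts on $\tau$ and on $H_0(\pia)$ by different characters, so $\tau$ is a
direct summand of $H_0(Q')$. Hence evaluation extends to a continuous $\ol P$-map
$Q\to\tau$. By Frobenius reciprocity, the inclusion of $C_b$ extends to a $G$-map
$Q\to\PS(U)$. Its image is $C_b$, because $\pia$ is not a constituent. So $Q$ splits,
and $Q\mapsto\partial_Q$ is injective.
\end{proof}

\subsection{Main local results}

\subsubsection{The map $\tD$}

Proposition \ref{pro:basis} and \eqref{span} prove the following theorem.

\begin{thm}\label{thm:t}
The formulas $\tD(\xi_a)=\psi_a$ and $\tD(\xi_{(I,\sigma)})=p_{I,\sigma}$ define a
surjection
\[
\tD:\Ext^1_G(\pia,\pio)\twoheadrightarrow\cX_\sm\oplus\Hom^\flat_\Fil(D,D),
\]
which depends only on the choice of $\log_p(p)$. In the basis $(\xi_b)$, its kernel is
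$\bigoplus_\sigma K_\sigma$, where
\[
K_\sigma=\Big\{(c_I)_{I\subsetneq[s]}:\sum_Ic_I\,p_{I,\sigma}=0\Big\},\qquad
\dim K_\sigma=2^s-1-\dim\Hom^\flat_\Fil(D_\sigma,D_\sigma).
\]
\end{thm}

Let $\piu$ be the amalgam of the $W_b$ over $\pia$. There is an exact sequence
\[
0\to\pio\to\piu\to\pia\otimes\Ext^1_G(\pia,\pio)\to0,
\]
in which $x=\sum_bx_b$, with $x_b\in W_b$, maps to $\sum_b\bar x_b\otimes\xi_b$. This is
the universal extension. Hence $\pim$ is the preimage of $\pia\otimes\ker\tD$ in $\piu$.
An irreducible subrepresentation of $\piu$ that is not in $\pio$ would split a non-zero
class. So \emph{the socle of $\piu$ is $\pia$}.

\begin{rmk}
Our $\tD$ is the map of \cite[Proposition 4.13]{He}, where $\cX_\sm$ is identified, by
twisting, with the de Rham self-extensions of the $\cD_a$. There the logarithmic classes
are induced from maximal parabolic subgroups. By transitivity of induction they have the
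same push-outs to $\PS(\Lambda)$ as the $W_b$, and this push-out is injective because
$\pia$ does not occur in $\PS(\Lambda)/V_b$. The class of index $(I,\sigma)$ is sent
there to the map $f:D_\sigma\to F^i_\sigma$, $i=r_I$, such that
$(\bigwedge^{n-i}p_{I,\sigma})(x\wedge y)=x\wedge f(y)$ for
$x\in\bigwedge^{n-i-1}F^i_\sigma$ and $y\in D_\sigma$. This map is $p_{I,\sigma}$, in
agreement with \cite[Proposition 4.16]{He}.
\end{rmk}

\subsubsection{The Hodge parameters determined by the kernel}

We fix $\sigma$ and drop it from the notation. Every complete flag $F^\bullet$ of
$D=\bigoplus D_a$ that satisfies \eqref{nc} has a space $K=K(F)$ of relations among its
projectors. An element $g\in\bL=\prod\GL(D_a)$ conjugates the projectors, so
$K(gF)=K(F)$.

Put $A=\{a:r_a=1\}$ and $k=|A|$, and choose a basis vector $e_a$ of $D_a$ for $a\in A$.
For $I\neq[s]$ let $\ell_I$ be a linear form with kernel $D_I\oplus F^{r_I+1}$. By
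\eqref{nc} for $I\cup\{a\}$, we have $\ell_I(e_a)\ne0$ for $a\in A\setminus I$. The next
lemma is a linearized Pl\"ucker relation.

\begin{lem}\label{lem:rel}
Let $I\subseteq[s]$ and $I'\subseteq A$ with $|I'|=r_I+1$. Let $v=\sum_{a\in I'}v_ae_a$
span the line $D_{I'}\cap F^{r_I}$. Then all $v_a$ are non-zero, and the solutions
$(c_a)$ of
\begin{equation}\label{rel}
\sum_{a\in I'\setminus I}c_a\,(p_I-p_{I\cup\{a\}})
=\sum_{a\in I'\setminus I}c_a\,(p_{I'\setminus\{a\}}-p_{I'})
\end{equation}
are the multiples of $(\ell_I(e_a)v_a)_a$.
\end{lem}

\begin{proof}
By \eqref{nc} for $I'\setminus\{a\}$ we have $v_a\neq0$. Let $(e_a^*)_{a\in I'}$ be the
basis of $(D/F^{r_I+1})^*$ dual to $(e_a)_{a\in I'}$. Then
\[
p_I-p_{I\cup\{a\}}=\frac{p_I(e_a)\otimes\ell_I}{\ell_I(e_a)},\qquad
p_{I'\setminus\{a\}}-p_{I'}=\frac{v\otimes e_a^*}{v_a}.
\]
Indeed, both sides of the first identity kill $D_I\oplus F^{r_I+1}$ and agree on $e_a$.
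Both sides of the second kill $D_{I'\setminus\{a\}}\oplus F^{r_I+1}$ and fix $v$. For
$c_a=\ell_I(e_a)v_a$, both sides of \eqref{rel} therefore equal $v\otimes\ell_I$.
Conversely, \eqref{rel} forces $\sum c_a\,p_I(e_a)/\ell_I(e_a)$ to be a multiple of
$v=\sum v_a\,p_I(e_a)$, and the $p_I(e_a)$ with $a\in I'\setminus I$ are linearly
independent.
\end{proof}

\begin{thm}\label{thm:hodge}
The space $K$ determines the $\bL$-orbit of $(F^1,\dots,F^k)$ and that of
$(F^{n-k},\dots,F^{n-1})$.
\end{thm}

\begin{proof}
Acting by $\bL$, we normalize the flag so that $\ell_\emptyset(e_a)=1$ for all $a\in A$.
We show by induction on $r_I$ that $K$ determines $\ell_I|_{D_A}$ up to a scalar whenever
$r_I<k$. Let $0<r_I<k$, and let $a\ne a'$ be in $A\setminus I$. Choose
$J\subseteq A\setminus\{a,a'\}$ with $|J|=r_I-1$, and apply Lemma \ref{lem:rel} to
$I'=J\cup\{a,a'\}$. The form $\ell_J$ kills $D_J$ and $v\in F^{r_I}$, so
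$\ell_J(e_a)v_a+\ell_J(e_{a'})v_{a'}=0$. Thus $K$ determines
\[
\frac{c_a}{c_{a'}}=-\frac{\ell_I(e_a)}{\ell_I(e_{a'})}\cdot
\frac{\ell_J(e_{a'})}{\ell_J(e_a)}.
\]
The last factor is known by induction, and this completes the step.

Let $J\subseteq[s]\setminus A$ and $r_J\le j\le k$. The forms $\ell_I$ with
$J\subseteq I\subseteq J\cup A$ and $r_I<j$ kill $D_J+F^j$, which has codimension
$j-r_J$. A maximal chain of such $I$ gives $j-r_J$ independent forms. So they cut out
$D_J+F^j$, and $K$ determines $D_A\cap(D_J+F^j)$.

For $J=\emptyset$ we obtain $D_A\cap F^j$. For $J=\{a\}$ with $a\notin A$, $r_a\leq k$ and
$j=k$, we obtain the image of $1-p_A:D_a\to D_A$. If $r_a>k$, this map is onto by
\eqref{nc}. A linear map out of $D_a$ is determined by its image up to $\GL(D_a)$. So $K$
determines $F^k=\ker(1-p_A)$ up to $\prod_{a\notin A}\GL(D_a)$, a group that acts
trivially on $D_A$. Since $F^j=F^k\oplus(D_A\cap F^j)$ for $j\le k$, the first assertion
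follows.

The second assertion is the first one for the dual flag on $D^*$. Its projectors are the
transposes of the $1-p_I$, so $K$ determines their relations.
\end{proof}

For $k=n$ this is the theorem of Ding \cite{Di}. For $\bL=\GL_1^{n-m}\times\GL_m$ it
recovers, up to $\bL$, the steps $F^j$ with $j\le n-m$ and those with $j\ge m$, as
predicted in \cite[Remark 1.7]{He}. In general one cannot replace $\bL$ by $\bZ$, and one
cannot recover all the $F^{r_I}$.

\begin{pro}\label{pro:limits}
\begin{enumerate}
\item[(1)] Suppose that $k<n$ and $0<i<n$. For every non-critical $F$ there is a
non-critical $F'$ with $K(F')=K(F)$ and $F'^i\notin\bZ F^i$.
\item[(2)] For $(r_a)=(3,3,3,3)$ there are non-critical flags $F,F'$ with $K(F')=K(F)$
and $F'^6\notin\bL F^6$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Choose $a$ with $r_a\ge2$. We take $F'=gF$ for a suitable $g\in\SL(D_a)$. If no $g$
works, then $\SL(D_a)$ acts on the orbit $\bZ F^i$. This action commutes with the
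transitive action of the abelian group $\bZ$, so it factors through an abelian group and
is trivial. Thus $F^i$ is $\SL(D_a)$-stable, and so it contains $D_a$ or lies in
$D_{[s]\setminus\{a\}}$. But \eqref{nc} gives $D_a\not\subseteq F^1$ and
$F^{n-1}\not\subseteq D_{[s]\setminus\{a\}}$.

(2) For $z\ne0,1$, the graph of
$\left(\begin{smallmatrix}1&1\\1&z\end{smallmatrix}\right)$ is a plane in $E^4$
complementary to every coordinate plane. Complete it generically to a flag $F_z$,
non-critical for the four coordinate lines. On the blockwise direct sum of three copies of
$E^4$ put $F^{3j}=F^j_{z_1}\oplus F^j_{z_2}\oplus F^j_{z_3}$, and choose the other steps
arbitrarily. This flag is non-critical, and $K(F)=\bigcap_mK(F_{z_m})$. So the triples
$(z,z,z')$ and $(z,z',z')$ give the same $K$. The space $F^6$ is the graph of a block
matrix $(g_{aa'}):D_1\oplus D_2\to D_3\oplus D_4$. The trace of
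$g_{41}^{-1}g_{42}g_{32}^{-1}g_{31}$ is invariant under $\bL$ and equals $z_1+z_2+z_3$. It
separates the two triples when $z\ne z'$.
\end{proof}

These flags, and those of Remark \ref{rmk:false}, do come from Galois representations.
Take $L=\Qp$ and choose generic $\br_a$ whose slopes all equal the mean of the jumps of
the filtration. By \eqref{nc}, each $D_I$ receives the $r_I$ smallest jumps. So every
non-critical flag is weakly admissible, hence admissible \cite{CF}.

\section{Local--global compatibility}

\subsection{Patched Bernstein eigenvarieties and adjunction}\label{ss:eigen}

As in \cite{He}, let $\Pi_\infty$ be the patched Banach representation of
\cite[\S2]{CEG}, over $R_\infty=R_\infty^\wp\widehat\otimes R^\square_{\ol r}$. The rigid
generic fibre $\fX^\wp$ of $R_\infty^\wp$ is smooth. Indeed, this ring is formally smooth
over a completed tensor product of potentially crystalline lifting rings, whose generic
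fibres are smooth \cite[Theorem 3.3.8]{Ki}. Let $\fm\subset R_\infty[1/p]$ be a maximal
ideal with residue field $E$ whose $R^\square_{\ol r}$-component is $\rho_L$. The Banach
representation $\Pi_\infty[\fm^2]$ is admissible. Let $\Pi$ be its space of locally
analytic vectors, which is also the $\fm^2$-torsion in the $R_\infty$-analytic vectors of
$\Pi_\infty$ \cite[\S3.1]{BHS1}.

Fix an ordering $u$. Breuil and Ding attach to the Bernstein component of $\pi_u$ and to
$\lambda$ a paraboline variety $X_u$ and a patched eigenvariety $\cE_u$, the support of a
coherent sheaf $\cM_u$. Their points consist of a point of $R^\square_{\ol r}$, resp.\ of
$R_\infty$, and a parameter which records a twist of $\Lambda\otimes\pi_u$ by a character
of $M$. (We suppress the fixed normalizing twists.) The trivial twist, together with
$\rho_L$, resp.\ $\fm$, gives a point $x_u$, resp.\ $y_u$, of the ambient space. The
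tangent space to the parameters at this point is $\cX$, with $\psi$ corresponding to
$\Lambda_\psi\otimes\pi_u$.

We use the following results of \cite{BD1}. For their transcription to patching at a
single place above $p$, see \cite[\S4]{He2}.
\begin{enumerate}
\item[(E1)] As $\rho_L$ is generic and non-critical, $x_u$ is a smooth point of $X_u$, of
dimension $n^2+d\binom n2+ds$. Its tangent space $T_u\subseteq T\times\cX$ surjects onto
$\cX$. If $(v,\psi)\in T_u$, then $v$ is $u$-paraboline with parameter $\psi$
\cite[Theorem 1.6 and \S6.4]{BD1}.
\item[(E2)] The space $\cE_u$ is a reduced union of irreducible components of
$\fX^\wp\times X_u$, and $\cM_u$ is Cohen--Macaulay on it
\cite[Theorem 1.7 and \S3.3]{BD1}.
\item[(E3)] Suppose that $w\cdot\lambda$ is dominant for $M$ and that
$\Hom_P(\cS(L_M(w\cdot\lambda)),\Pi[\fm])\neq0$. Then the relative position of the
refinement $u$ and the Hodge filtration is at most $ww_0$ in the Bruhat order
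\cite[Theorems 1.7 and 1.9(1)]{BD1}. Here that position is the longest element $w_0$, so
$w=1$.
\end{enumerate}
We have written maps from $U\otimes\pi_u$, twisted by the modulus character, to the
Jacquet module $J_P(\Pi)$ as $P$-maps $\cS(U)\to\Pi$ \cite[Theorem 3.5.6]{Em1}. In the
same terms, the definition of $\cM_u$ \cite[\S3.1]{BD1} gives
\begin{equation}\label{fibre}
(y_u^*\cM_u)^\vee=\Hom_P(\cS(\Lambda),\Pi[\fm]),\qquad
(\tilde y^*\cM_u)^\vee=\Hom_{P\times R_\infty}(\cS(\Lambda_\psi),\Pi).
\end{equation}
Here $\tilde y$ is an $E[\epsilon]$-point at $y_u$ with parameter $\psi$, the ring
$R_\infty$ acts on $\Lambda_\psi$ through $\tilde y:R_\infty\to E[\epsilon]$, and the second
identification is $E[\epsilon]$-linear.

Finally, put $\cV(U)=\mathrm U(\fg)\otimes_{\mathrm U(\fp)}U$, and let $\cV^0(U)$ be the
kernel of the map $\cV(U)\to\cP(U)$ that extends the inclusion of the constants. A $P$-map
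$f:\cS(U)\to\Pi$ induces a $(\fg,P)$-map $f':\cV(U)\otimes C_c^\infty(N,\pi_u)\to\Pi$.
Emerton's adjunction theorem \cite[Theorem 0.13]{Em2} applies, since $\Pi$ is very strongly
admissible and $U\otimes\pi_u$, having the finest convex topology, is allowable. It states:
\begin{enumerate}
\item[(E4)] If $f'$ kills $\cV^0(U)\otimes C_c^\infty(N,\pi_u)$, then $f$ extends to a
continuous $G$-map $\cI(U)\to\Pi$.
\end{enumerate}

\subsection{Proof of local--global compatibility}

The following condition is imposed for all orderings in \cite[Hypothesis 5.1]{He}.

\begin{hyp}\label{hyp}
We have $y_u\in\cE_u$ for at least one ordering $u$.
\end{hyp}

The first lemma is the standard consequence of the absence of companion points; compare
\cite{BC,Di}.

\begin{lem}\label{lem:adj}
For $U=\Lambda$ or $U=\Lambda_\psi$, every $P$-map $f:\cS(U)\to\Pi$ extends to a continuous
$G$-map $\cI(U)\to\Pi$.
\end{lem}

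\begin{proof}
The $(\fg,P)$-module $\cV^0(U)$ has finite length and $\lambda$ is not one of its weights.
So its composition factors are of the form $L(w\cdot\lambda)$ with $w\ne1$. Suppose that
the condition in (E4) fails. The first step of a composition series on which $f'$ is
non-zero gives a non-zero map $L(w\cdot\lambda)\otimes C_c^\infty(N,\pi_u)\to\Pi$. It is
non-zero on the generating subspace $\cS(L_M(w\cdot\lambda))$. After multiplying by an
element of $\fm$ if necessary, we get a non-zero map from this subspace to $\Pi[\fm]$. This
contradicts (E3).
\end{proof}

\begin{lem}\label{lem:vec}
There are $v_b\in T$, for $b\in\cB$, such that $(v_b,\psi_b)\in T_{u_b}$ and, for all scalars
$c_b$,
\[
\sum_bc_bv_b=0\iff\sum_bc_b\xi_b\in\ker\tD.
\]
\end{lem}

\begin{proof}
By (E1) and Lemma \ref{lem:gal}(2), each $(v,\psi)\in T_u$ has $\psi=\kappa(v)$. So we may
regard $T_u$ as a subspace of $T$, with $\kappa(T_u)=\cX$. The space
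$T_u\cap\kappa^{-1}(\cX_\sm)$ has dimension $n^2+d\binom n2$, and it lies in $\ker\nu$ by
Lemma \ref{lem:gal}(2). By Lemma \ref{lem:gal}(1),
\begin{equation}\label{dr}
T_u\cap\kappa^{-1}(\cX_\sm)=\ker\nu\qquad\text{for every }u.
\end{equation}
Let $\kappa_\sm$ be $\kappa$ followed by the projection $\cX\to\cX_\sm$ that kills the
logarithms, and put $\theta=(\kappa_\sm,\nu)$. By \eqref{dr}, $\ker\theta$ lies in
$T_u\cap\ker\kappa$ for every $u$. Fix a complement $T'$ of $\ker\theta$ in $T$. We can then
choose $v_b\in T_{u_b}\cap T'$ with $\kappa(v_b)=\psi_b$. Lemma \ref{lem:gal}(2) gives
$\theta(v_a)=(\psi_a,0)$ and $\theta(v_{(I,\sigma)})=(0,p_{I,\sigma})$. In other words
$\theta(v_b)=\tD(\xi_b)$. The lemma follows because $\theta$ is injective on $T'$.
\end{proof}

We regard $v_b$ as a tangent vector to $R_\infty[1/p]$ at $\fm$, with zero component along
$\fX^\wp$, and hence as a linear form on $\fm/\fm^2$.

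\begin{thm}\label{thm:lg}
Assume Hypothesis \ref{hyp}. Then there is an embedding
$\iota:\pia\hookrightarrow\Pi_\infty[\fm]$. Every such $\iota$ extends to a $G$-equivariant
injection $f:\piu\hookrightarrow\Pi_\infty[\fm^2]$ such that
\begin{equation}\label{action}
r\cdot f\Big(\sum_bx_b\Big)=\sum_bv_b(r)\,\iota(\bar x_b)\qquad(r\in\fm,\ x_b\in W_b).
\end{equation}
Moreover $f^{-1}(\Pi_\infty[\fm])=\pim$. In particular $\pim\hookrightarrow\Pi_\infty[\fm]$.
\end{thm}

\begin{proof}
By the hypothesis and \eqref{fibre}, there is a non-zero $P$-map $\cS(\Lambda)\to\Pi[\fm]$
for some ordering. By Lemma \ref{lem:adj} it extends to $\cI(\Lambda)=\pia$. The extension
is injective, and it is killed by $\fm$ because this holds on generators.

Now fix any $\iota$. Let $b\in\cB$ and $u=u_b$. The restriction of $\iota$ to $\cS(\Lambda)$
shows that $y_u\in\cE_u$. The space $\fX^\wp\times X_u$ is smooth at $y_u$. So by (E2) it
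coincides with $\cE_u$ near $y_u$, and the Cohen--Macaulay sheaf $\cM_u$ is locally free
there. Hence $\tilde y=(v_b,\psi_b)$ is an $E[\epsilon]$-point of $\cE_u$, and by
\eqref{fibre} the $E[\epsilon]$-module
\[
\Hom_{P\times R_\infty}(\cS(\Lambda_{\psi_b}),\Pi)
\]
is free. Its element $x\mapsto\iota(\bar x)$ is killed by $\epsilon$, so it equals
$\epsilon f_b$ for some $f_b$. As $r\in\fm$ acts on the source by $v_b(r)\epsilon$, we have
\[
f_b(\epsilon x)=\iota(\bar x),\qquad r\cdot f_b(x)=v_b(r)\,\iota(\bar x).
\]
By Lemma \ref{lem:adj}, $f_b$ extends to a continuous $G$-map $W_b\to\Pi$. Both identities
still hold on $W_b$, since they hold on generators.

The first identity says that every $f_b$ restricts to $\iota$ on $\pia\subseteq W_b$. So the
$f_b$ define a map $f:\piu\to\Pi$. It is injective because $\piu$ has socle $\pia$. The second
identity gives \eqref{action}. Therefore $f(\sum x_b)$ is killed by $\fm$ if and only if
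$\sum\bar x_b\otimes v_b=0$. By Lemma \ref{lem:vec}, this holds if and only if
$\sum\bar x_b\otimes\xi_b\in\pia\otimes\ker\tD$, that is, if and only if $\sum x_b\in\pim$.
\end{proof}

\end{document}
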